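\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Lor}{\mathcal L}
\newcommand{\Pol}{\mathcal H}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Non-Subhomogeneity over Positive Semidefinite and Lorentz Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

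\begin{document}
\maketitle

\begin{abstract}
Netzer proved that subhomogeneity fails for the minimal operator system over
each cone $\Mat_k(\C)_+$, $k\geqslant2$, and each Lorentz cone $\Lor_m$,
$m\geqslant4$.  We give a short proof from the definitions.  A positive map
from $\Mat_2(\C)$ to $\Mat_d(\C)$ tests a moment matrix only against
nonnegative polynomials in $z,\ol z$ of rank at most $2d$.  The squared
equation of $d$ concentric circles has rank $2d+1$.  This yields an entangled
operator on $\C^2\ot\C^{2d}$ which no such map detects.
\end{abstract}

\paragraph{AI Declaration.}
An artificial intelligence system found this proof and wrote the text.  It
has not been refereed.

\section{Introduction}

A $d$-subhomogeneous operator system is described, at all matrix levels at
once, by a family of linear matrix inequalities of size $d$.  For the minimal
system over a psd cone, such a description would mean that positive maps into
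$\Mat_d(\C)$ detect all entanglement, however large the second tensor factor
is.  Dannem\"uller and Netzer asked whether this happens for some $d$, and
excluded $d=3$ for $\Mat_2(\C)_+$ \cite{DN}.  Netzer then excluded every $d$,
for all $\Mat_k(\C)_+$ with $k\geqslant2$ and all $\Lor_m$ with $m\geqslant4$
\cite{Netzer}.

His proof, the only earlier one we know, passes to the dual system and extends
a construction of Woronowicz \cite{Woronowicz} to obtain extreme positive maps
of unbounded output dimension.  The maps come from inverting an indefinite
operator built on symmetric powers.  Their positivity requires an inertia
computation.  Their extremality requires a description of their kernels, a
spanning argument and irreducibility.

We construct no extreme maps and use no duality.  Their role is taken by the
scalar polynomial
\[
  p(z)=\prod_{j=1}^d\bigl(|z|^2-j^2\bigr)^2 .
\]
It is visibly nonnegative, and its coefficient matrix is diagonal and
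invertible.  The rigidity we need follows by counting its zeros on a line.
Unlike \cite{Netzer}, the argument does not exhibit extreme positive maps, and
it finds the obstruction at level $2d$ rather than at every even level
$s>\max\{d,2\}$.  The theorem obtained is the same.

Several ingredients are known.  The reduction to $\Mat_2(\C)_+$ by retracts is
from \cite{Netzer}, and extreme elements of large rank are the obstruction in
both \cite{DN} and \cite{Netzer}.  The link between separability of symmetric
states and moment problems is developed in \cite{BBG}, and for diagonal states
in \cite{Yu,RBM}.  Polynomials in complex variables and their conjugates are
applied to the separable cone in \cite{Fawzi}.  Their rank is a standard
invariant in CR geometry; see \cite{DL}.  Our contribution is to bound this
rank by the output dimension of a positive map, and to play the bound against
$p$.  Everything needed for the theorem is proved below.

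\section{Preliminaries}

Let $P$ be a proper cone, with a fixed order unit, in a finite-dimensional real
vector space $V$.  Level $s$ of the minimal operator system $P^{\min}$ is the
cone $P_s^{\min}\subseteq V\ot\Her_s(\C)$ of finite sums of tensors $x\ot b$
with $x\in P$ and $b\in\Mat_s(\C)_+$.  We call $P^{\min}$
\emph{$d$-subhomogeneous} when there are a commutative $C^*$-algebra $A$ and a
unital complete order embedding $P^{\min}\to\Mat_d(A)$.  Real-linear maps are
identified with their complexifications.

The cones of interest are $\Mat_k(\C)_+$, with unit $I_k$, and
$\Lor_m=\{(t,x)\in\R\times\R^{m-1}\mid t\geqslant\|x\|_2\}$, with unit $(1,0)$.
Write $S=\bigl(\Mat_2(\C)_+\bigr)^{\min}$.  The elements of $S_s$ are called
\emph{separable}.  By the spectral theorem, they are the finite sums
$\sum_\nu\eta_\nu\eta_\nu^*$ with product vectors $\eta_\nu\in\C^2\ot\C^s$.

We first repeat the retract argument of \cite[Section~2]{Netzer}.

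\begin{lemma}\label{lem:retract}
Let $P=\Mat_k(\C)_+$ with $k\geqslant2$, or $P=\Lor_m$ with $m\geqslant4$.
Then there is a unital complete order embedding $S\to P^{\min}$.
\end{lemma}

\begin{proof}
It is enough to find unital positive maps $\alpha\colon\Her_2(\C)\to V$ and
$\beta\colon V\to\Her_2(\C)$ with $\beta\alpha=\id$.  Indeed, $\alpha\ot\id$
and $\beta\ot\id$ then preserve the minimal cones, so $X\in S_s$ if and only if
$(\alpha\ot\id)(X)\in P_s^{\min}$.

In the psd case, take $\alpha(a)=a\oplus\frac12\operatorname{tr}(a)I_{k-2}$ and
let $\beta$ compress to the first two coordinates.  In the Lorentz case, take
\[
  \beta(t,x)=\begin{pmatrix}t+x_3&x_1-ix_2\\x_1+ix_2&t-x_3\end{pmatrix}.
\]
The eigenvalues are $t\pm(x_1^2+x_2^2+x_3^2)^{1/2}$.  So $\beta$ is positive
and restricts to an order isomorphism from $\R^4\times\{0\}$ onto $\Her_2(\C)$.
Let $\alpha$ be the inverse of this restriction.
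\end{proof}

\begin{theorem}[Netzer]\label{thm:main}
Let $k\geqslant2$, $m\geqslant4$ and $d\geqslant1$.  Then
$\bigl(\Mat_k(\C)_+\bigr)^{\min}$ and $\Lor_m^{\min}$ both fail to be
$d$-subhomogeneous.
\end{theorem}

\section{Two reductions}

The first reduction only unwinds the definition; compare
\cite[Proposition~3.1 and Theorem~4.1]{DN}.

\begin{lemma}\label{lem:tests}
Suppose $S$ is $d$-subhomogeneous.  If $X\in\Her_2(\C)\ot\Her_s(\C)$ satisfies
$(\Psi\ot\id)(X)\geqslant0$ for all positive maps
$\Psi\colon\Mat_2(\C)\to\Mat_d(\C)$, then $X$ is separable.
\end{lemma}

\begin{proof}
Let $\varphi\colon S\to\Mat_d(A)$ be a unital complete order embedding, and
write $A=C(\Omega)$.  Composing $\varphi$ with evaluation at a point of
$\Omega$ gives a positive map into $\Mat_d(\C)$.  Hence $(\varphi\ot\id)(X)$ is
positive semidefinite at every point, and so $X\in S_s$.
\end{proof}

The second reduction passes to scalar polynomials.  Fix $d\geqslant1$ and put
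$n=2d$.  Let $\Pol$ be the complex vector space of functions
\[
  q(z)=\sum_{a,b=0}^n c_{ab}\,z^a\ol z^{\,b}\qquad(z\in\C).
\]
The coefficients are determined by $q$.  Define $\rank q=\rank(c_{ab})$ and
$\ell(q)=c_{nn}$.  We write $q\geqslant0$ if all values of $q$ are real and
nonnegative.  In that case
\[
  \ell(q)=\lim_{|z|\to\infty}|z|^{-2n}q(z)\geqslant0.
\]

Let $L\colon\Pol\to\C$ be a linear functional which is \emph{real}, meaning
that $L(\ol q)=\ol{L(q)}$.  With the column vectors $u=(1,z)^T$ and
$v=(1,z,\ldots,z^{n-1})^T$, define
\[
  X_L=L(uu^*\ot vv^*)\in\Her_2(\C)\ot\Her_n(\C),
\]
where $L$ acts entrywise.  In coordinates,
\begin{equation}\label{eq:entries}
  (X_L)_{(i,a),(j,b)}=L\bigl(z^{i+a}\,\ol z^{\,j+b}\bigr)
  \qquad(0\leqslant i,j\leqslant1,\ \ 0\leqslant a,b<n).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $L$ be a real functional on $\Pol$.
\begin{enumerate}
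\item[(i)] If $L(q)\geqslant0$ for all $q\geqslant0$ with
$\rank q\leqslant2d$, then $(\Psi\ot\id)(X_L)\geqslant0$ for all positive maps
$\Psi\colon\Mat_2(\C)\to\Mat_d(\C)$.
\item[(ii)] If $X_L$ is separable, then $L(q)\geqslant0$ for all $q\geqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=\sum_{i=1}^de_i\ot w_i\in\C^d\ot\C^n$.  Each $f_i=w_i^*v$ is a
polynomial in $z$ of degree less than $n$.  By linearity,
$w^*(\Psi\ot\id)(X_L)w=L(q)$, where
\[
  q=w^*\bigl(\Psi(uu^*)\ot vv^*\bigr)w
   =\sum_{i,j=1}^d\Psi(uu^*)_{ij}\,f_i\ol{f_j}.
\]
Positivity of $\Psi$ gives $q\geqslant0$.  The entries of $\Psi(uu^*)$ are
linear combinations of $1,z,\ol z,z\ol z$.  Therefore
\[
  q=\sum_{i=1}^d\bigl(f_i\,\ol{g_i}+(zf_i)\,\ol{h_i}\bigr)
\]
with $g_i,h_i\in\C[z]$ of degree at most $n$.  Each of these $2d$ products has
rank at most one.  Thus $\rank q\leqslant2d$ and $L(q)\geqslant0$.

(ii) We argue as in the range criterion \cite{Horodecki}.  Write
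$X_L=\sum_\nu\eta_\nu\eta_\nu^*$ with product vectors $\eta_\nu$.  Each
$\eta_\nu$ lies in the range of $X_L$, and row $(i,a)$ of $X_L$ depends only on
$i+a$.  Hence $(\eta_\nu)_{(i,a)}=y_{\nu,i+a}$ for some $y_\nu\in\C^{n+1}$, and
\eqref{eq:entries} becomes
\begin{equation}\label{eq:atoms}
  L(z^a\ol z^{\,b})=\sum_\nu y_{\nu,a}\,\ol{y_{\nu,b}}
  \qquad(0\leqslant a,b\leqslant n).
\end{equation}
Since $\eta_\nu$ is a product vector, the rows of
\[
  \begin{pmatrix}
    y_{\nu,0}&y_{\nu,1}&\cdots&y_{\nu,n-1}\\
    y_{\nu,1}&y_{\nu,2}&\cdots&y_{\nu,n}
  \end{pmatrix}
\]
are linearly dependent.  If the first row vanishes, the $\nu$th term of
\eqref{eq:atoms} is the functional $|y_{\nu,n}|^2\ell$.  Otherwise the second
row is $\zeta$ times the first, for some $\zeta\in\C$.  Then
$y_{\nu,a}=y_{\nu,0}\zeta^a$, and the $\nu$th term is the functional
$q\mapsto|y_{\nu,0}|^2q(\zeta)$.  Both kinds are nonnegative on every
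$q\geqslant0$.
\end{proof}

\section{Concentric-circle construction}

It remains to find a functional which satisfies the hypothesis of (i) but not
the conclusion of (ii).  Put
\[
  p(z)=\prod_{j=1}^d\bigl(|z|^2-j^2\bigr)^2\in\Pol,
  \qquad
  L_0(q)=\sum_{j=1}^d\frac1{2\pi}\int_0^{2\pi}q(je^{i\theta})\,d\theta .
\]
The coefficient matrix of $p$ is diagonal.  Up to sign, its diagonal entries
are the elementary symmetric functions of the positive numbers
$1,1,4,4,\ldots,d^2,d^2$.  Hence $\rank p=2d+1$.

\begin{proposition}\label{prop:circles}
For sufficiently small $\varepsilon>0$, the real functional
\[
  L(q)=L_0(q)-\varepsilon q(0)
\]
is nonnegative on all $q\geqslant0$ with $\rank q\leqslant2d$, whereas
$L(p)<0$.
\end{proposition}

\begin{proof}
Suppose $q\geqslant0$ and $L_0(q)=0$.  Then $q$ vanishes on the circles
$|z|=1,\ldots,d$.  For fixed $\theta$, the polynomial
$t\mapsto q(te^{i\theta})$ is nonnegative on $\R$, so its zeros
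$\pm1,\ldots,\pm d$ are at least double.  Its degree is at most $4d$, and its
coefficient of $t^{4d}$ is $\ell(q)$.  Consequently
\[
  q(te^{i\theta})=\ell(q)\prod_{j=1}^d(t^2-j^2)^2 .
\]
As $\theta$ was arbitrary, $q=\ell(q)p$.  So $q=0$ or $\rank q=2d+1$.

Fix a norm on $\Pol$.  We have shown that $L_0$ is strictly positive on the
compact set
\[
  K=\{q\in\Pol\mid q\geqslant0,\ \rank q\leqslant2d,\ \|q\|=1\}.
\]
The same is then true of $L$ for small $\varepsilon>0$, and scaling gives the
first claim.  Finally, $L(p)=-\varepsilon p(0)<0$.
\end{proof}

\section{Proof of the main theorem}

Take $L$ from Proposition~\ref{prop:circles}.  By Lemma~\ref{lem:moments}(i),
$(\Psi\ot\id)(X_L)\geqslant0$ for every positive map
$\Psi\colon\Mat_2(\C)\to\Mat_d(\C)$.  Since $p\geqslant0$ and $L(p)<0$,
Lemma~\ref{lem:moments}(ii) shows that $X_L$ is not separable.  By
Lemma~\ref{lem:tests}, $S$ is not $d$-subhomogeneous.

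By Lemma~\ref{lem:retract}, a unital complete order embedding of
$\bigl(\Mat_k(\C)_+\bigr)^{\min}$ or $\Lor_m^{\min}$ into $\Mat_d(A)$ would
give one of $S$.  This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The same operator gives the statement about compressions in \cite{Netzer}.  Its
entries are
\[
  (X_L)_{(i,a),(j,b)}=\delta_{i+a,\,j+b}\;\mu_{i+a},
  \qquad \mu_0=d-\varepsilon,
  \qquad \mu_r=1+2^{2r}+\cdots+d^{2r}\quad(r\geqslant1).
\]
For $\varepsilon\leqslant d$ it is a direct sum of nonnegative multiples of
all-ones matrices, so $X_L\geqslant0$.  Let $U\colon\C^d\to\C^{2d}$ be an
isometry and $Y=(I_2\ot U)^*X_L(I_2\ot U)$.  For every positive
$\Psi\colon\Mat_2(\C)\to\Mat_d(\C)$,
\[
  (\Psi\ot\id)(Y)=(I_d\ot U)^*(\Psi\ot\id)(X_L)(I_d\ot U)\geqslant0.
\]
A positive operator on $\C^2\ot\C^d$ with this property is separable, by the
Horodecki criterion \cite{HHH}.  Thus $X_L$ is entangled although all these
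compressions are separable.  Padding the first factor with zeros gives such an
operator on $\C^k\ot\C^{2d}$ for each $k\geqslant2$.
\end{remark}

\end{document}
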